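# A Model Independent Upper Bound on the Sterile Component of the Solar Neutrino Flux

Claude

*Autonomous unpublished manuscript*

## Abstract

The model independent tests for sterile solar neutrinos give only lower bounds on the initial $^8$B flux and on the probability of transition into sterile states. We derive upper bounds that hold for any number of sterile neutrinos and for small or large mixing. The sterile states may be nearly degenerate partners of the three light neutrinos, states separated from them by more than the atmospheric splitting, or both. It is shown that the sterile probability of $^8$B neutrinos cannot exceed a known multiple of that of $pp$ neutrinos, which is limited by the solar luminosity. The multiple depends neither on the number of states nor on the density profile of the sun. For an exponential profile a stronger inequality is obtained, which includes resonant transitions among arbitrarily many levels. A precise $pp$ measurement will therefore bound the $^8$B flux and the $\nu_e$ survival probability from both sides, without any solar model prediction for the fluxes.

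# 1 Introduction

Bilenky and Giunti [1] showed that, in the absence of sterile neutrinos, neutral current (NC) and charged current (CC) data determine the initial $^8$B flux $\Phi_B$ and the $\nu_e$ survival probability independently of the Standard Solar Model (SSM). When sterile neutrinos are allowed, their method gives lower bounds on $\Phi_B$ and on the probability $P_S$ of transition into sterile states [1, 2]. It gives no upper bounds, and they concluded that a complete set of measurements is then impossible in principle.

The difficulty is that an energy independent $P_S$ looks like a smaller flux. Suppose, for instance, that each light neutrino has a maximally mixed sterile partner with a splitting of $10^{-8}\,\mathrm{eV}^2$. All solar rates are then halved, while reactor experiments are unaffected.

Upper bounds have since been obtained by specifying the sterile sector:

- Refs. [3, 4] combine solar and KamLAND data, with one active–sterile admixture parameter.
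- Refs. [5, 6, 7] consider one additional state of large mass. Ref. [6] is closest to our aim, since it leaves the fluxes free and imposes the luminosity constraint.
- Ref. [8] treats heavy leptons at leading order, through one non-unitarity parameter.
- Refs. [9] constrain pseudo-Dirac pairs with low energy solar neutrinos.

Within their models these analyses are numerically stronger than a general inequality can be. To our knowledge, no upper bound is available for an unknown number of light and heavy sterile states with unknown mixing. In that case the number of parameters is unlimited and a fit cannot be made.

For the class of spectra defined in section 2 we will show the following.

(1) At every $^8$B energy $E$ and every $pp$ energy $E'$, and for any density profile,

$$
P_S(E)\le \frac65\,\kappa\left(2\Lambda+\frac{\delta R}{2E}\right)^2\left[\bar P_S(E')+\eta\right],
\qquad \Lambda\equiv\max\left(1,\frac{40E'}{E}\right). \tag{1.1}
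$$

Here the bar denotes the annual mean, $\delta$ bounds the splittings of the nearly degenerate states, and $R$ is the path length in the sun. The constants are $\kappa\simeq4$ and $\eta\lesssim 2.5\times10^{-4}$.

(2) For an exponential profile the term $\delta R/2E$ can be dropped.

(3) Together with the luminosity constraint [10], these inequalities confine $\Phi_B$ and the $\nu_e$ survival probability to finite intervals that are fixed by measurable quantities.

The proof exploits a numerical coincidence. The distance $L$ from the sun to the earth varies during the year with amplitude $\Delta L=0.0167\,L$, and $\Delta L/(0.25\,\mathrm{MeV})\simeq L/(15\,\mathrm{MeV})$. Over one year the $pp$ neutrinos thus sample the vacuum evolution that the most energetic $^8$B neutrinos undergo on their whole journey. Seasonal effects have been used before to constrain individual splittings [9]. Here the annual mean is used to remove all dependence on the state in which the $pp$ neutrinos leave the sun.

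# 2 Sterile neutrinos

Consider three active and $N$ sterile relativistic neutrinos. Let $A$ be the projector on the active flavors, $S=1-A$, and $M$ the Hermitian matrix of squared masses. The neutrino state obeys

$$
i\frac{d\psi}{dr}=\left(\frac{M}{2E}+V(r)\right)\psi,\qquad
V=V_C\,|\nu_e\rangle\langle\nu_e|+V_N A,\qquad \psi(0)=|\nu_e\rangle, \tag{2.1}
$$

with $V=0$ for $r>R$. We assume that the spectrum of $M$ consists of four blocks.

(1) There are three *light multiplets*, with projectors $\Pi_1,\Pi_2,\Pi_3$, separated by the measured solar and atmospheric splittings. Each contains any number of states, whose squared masses lie in an interval of length $\delta\le10^{-7}\,\mathrm{eV}^2$. As for pseudo-Dirac pairs, only one normalized combination $v_i$ in each multiplet has weak interactions:

$$
\Pi_iA\Pi_i=a_i|v_i\rangle\langle v_i|,\qquad 0<a_i\le1 . \tag{2.2}
$$

The mixing inside a multiplet is arbitrary.

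(2) The remaining states form a *heavy block*, with projector $\Pi_H$. They lie outside the interval spanned by the light squared masses, at a distance of at least $g\ge2.4\times10^{-3}\,\mathrm{eV}^2$. Their number, spacing and mixing are arbitrary, except that no combination of them is more than three quarters active:

$$
\Pi_HS\Pi_H\ge\tfrac14\Pi_H . \tag{2.3}
$$

This class contains the 3+1 and 3+$N$ schemes with eV masses, the pseudo-Dirac schemes, their extensions to many partners, and all combinations of these. Since $\delta$ is only an upper limit, we may take $\delta\ge1.4\times10^{-10}\,\mathrm{eV}^2$.

We take the sun to be steady and spherical and consider daytime data. As usual, the interference between different blocks averages to zero, so that

$$
P_S=\sum_{b=1,2,3,H}\|S\Pi_b\psi\|^2, \tag{2.4}
$$

where $\psi$ is the state at the earth. Coherence inside each block is fully retained.

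Let $\psi$ describe a $^8$B neutrino ($E\le15$ MeV) and $\psi'$ a $pp$ neutrino ($E'\le0.42$ MeV), produced at any two points. Define the populations

$$
W_i=\max_r\|\Pi_i\psi(r)\|^2,\qquad W_H=\|\Pi_H\psi(R)\|^2,\qquad W_b'=\|\Pi_b\psi'(R)\|^2 .
$$

In appendix A we show that

$$
W_i\le\kappa\,W_i'\quad(i=1,2,3),\qquad W_H\le\kappa\,(W_H'+4\eta), \tag{2.5}
$$

with $\kappa\simeq4$ and $\eta\simeq(3.8\times10^{-5}\,\mathrm{eV}^2/g)^2$. If there is no heavy block, $\eta=0$.

The derivation of Eq. (2.5) uses the reactor values of the mixing, an upper limit on the solar density, and adiabaticity across the large gaps between blocks. It applies equally when the multiplets are made exactly degenerate in the equation for $\psi$. Given Eqs. (2.4) and (2.5), the next section involves no approximation.

# 3 Transitions into sterile states for an arbitrary density profile

For the mass eigenstates $|k\rangle$ of a given multiplet $i$ we put

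$$
p_k=|\langle k|v_i\rangle|^2,\qquad \omega_{kl}=m_k^2-m_l^2,\qquad z_{kl}=\frac{\omega_{kl}\,\Delta L}{2E'} ,
$$

and

$$
D_i=\sum_{k,l}p_kp_l\left[1-J_0^2(z_{kl})\right],\qquad d_i=1-a_i+\tfrac12a_iD_i . \tag{3.1}
$$

Clearly $0\le D_i\le1$ and $D_i\le2d_i$. We will bound the $pp$ sterile probability from below, and the $^8$B one from above, in terms of the same three numbers $d_i$.

Two inequalities for the Bessel function $J_0$ are needed. They are proved in appendix B:

$$
1-\cos\Theta\le\tfrac{12}5\Lambda^2\left[1-J_0^2(z_{kl})\right]\quad\text{if}\quad|\Theta|\le\frac{1.03\,L\,|\omega_{kl}|}{2E}, \tag{3.2}
$$

$$
\omega_{kl}^2\le\tfrac65\delta^2\left[1-J_0^2(z_{kl})\right]. \tag{3.3}
$$

## 3.1 $pp$ neutrinos

The path in vacuum has length $\ell=\ell_0-\Delta L\cos\tau$, where $\tau$ is the eccentric anomaly of the earth. By the annual mean we understand the uniform average over $\tau$, after correction for the inverse square law.

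By Eq. (2.2), multiplet $i$ contributes $W_i'-a_i\langle\psi'(R)|K|\psi'(R)\rangle$ to $\bar P_S(E')$, where

$$
K=\overline{|v(\ell)\rangle\langle v(\ell)|},\qquad v(\ell)=e^{iM\ell/2E'}v_i .
$$

The operator $K$ is positive and acts within the multiplet. Averaging over two independent values $\ell$ and $\ell'$, we find

$$
\mathrm{Tr}\,K^2=\overline{|\langle v(\ell)|v(\ell')\rangle|^2}=\sum_{k,l}p_kp_l\,J_0^2(z_{kl})=1-D_i . \tag{3.4}
$$

The largest eigenvalue of $K$ is therefore at most $\sqrt{1-D_i}\le1-D_i/2$. Using Eq. (2.3) for the heavy block, we obtain

$$
\bar P_S(E')\ge\sum_iW_i'\,d_i+\tfrac14W_H' . \tag{3.5}
$$

Thus *no transition inside the sun can hide the mixing within a multiplet from the annual mean of the $pp$ flux.*

## 3.2 $^8$B neutrinos

Let $M^0$ be obtained from $M$ by replacing the squared masses in multiplet $i$ with their mean $\langle v_i|M|v_i\rangle$. Let $\psi^0$ evolve with $M^0$ inside the sun and with $M$ outside. In this subsection the populations $W_b$ refer to $\psi^0$.

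By Eq. (2.2), a vector of multiplet $i$ orthogonal to $v_i$ is purely sterile. Hence the space spanned by $v_1,v_2,v_3$ and the heavy block contains all the active states. This space is invariant under both $M^0$ and $V(r)$, so inside the sun

$$
\Pi_i\psi^0(r)=c_i(r)\,v_i,\qquad |c_i(r)|^2\le W_i .
$$

At the earth, multiplet $i$ contributes to the sterile probability of $\psi^0$ the amount

$$
|c_i(R)|^2\left[1-a_i+a_i\sum_{k,l}p_kp_l\left(1-\cos\frac{\omega_{kl}\ell}{2E}\right)\right]\le\tfrac{24}5\Lambda^2\,W_i\,d_i ,
$$

where we used Eq. (3.2). The heavy block contributes at most $W_H$. From Eqs. (2.5) and (3.5) it follows that

$$
P_S[\psi^0]\le\tfrac{24}5\Lambda^2\kappa\left[\bar P_S(E')+\eta\right]. \tag{3.6}
$$

It remains to compare $\psi^0$ with the true state. We have $\|(M-M^0)\psi^0\|^2=\sum_i|c_i|^2\sigma_i^2$, where by Eq. (3.3)

$$
\sigma_i^2=\tfrac12\sum_{k,l}p_kp_l\,\omega_{kl}^2\le\tfrac35\delta^2D_i\le\tfrac65\delta^2d_i .
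$$

Both evolutions are unitary and they coincide outside the sun. Duhamel's formula and Eqs. (2.5) and (3.5) therefore give, at the earth,

$$
\|\psi-\psi^0\|\le\frac1{2E}\int_0^R\|(M-M^0)\psi^0\|\,dr\le\frac{\delta R}{2E}\sqrt{\tfrac65\kappa\,\bar P_S(E')} . \tag{3.7}
$$

By Eq. (2.4), $\sqrt{P_S}$ is a seminorm on states and does not exceed the norm. Hence $\sqrt{P_S[\psi]}\le\sqrt{P_S[\psi^0]}+\|\psi-\psi^0\|$, and Eqs. (3.6) and (3.7) yield

$$
P_S(E)\le C(E,E')\left[\bar P_S(E')+\eta\right],\qquad C=\frac65\,\kappa\left(2\Lambda+\frac{\delta R}{2E}\right)^2 . \tag{3.8}
$$

This is Eq. (1.1). It is linear in the two probabilities, so it survives averaging over any production regions. Thus *$^8$B neutrinos cannot become sterile unless a definite fraction of the $pp$ neutrinos do.*

We add three remarks.

(1) No expansion in the mixing angles was made, and $N$ does not appear in the result.

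(2) The only property of the potential used in this section is that it acts on active states alone. No adiabaticity is assumed inside the multiplets or inside the heavy block.

(3) For $R=1.2R_\odot$ and $E=14$ MeV we have $\delta R/2E=0.15\,(\delta/10^{-9}\,\mathrm{eV}^2)$. This term becomes important for $\delta\gtrsim10^{-8}\,\mathrm{eV}^2$, because an arbitrary profile could keep the neutrino in resonance along its whole path. In the next section we remove it for a profile of the solar type.

# 4 Resonant transitions inside the multiplets

In this section we adopt the usual description of small splittings in the sun. Each multiplet evolves separately, starts in the state $v_i$ at high density, and feels the potential

$$
u(r)\,|v_i\rangle\langle v_i|,\qquad u\propto e^{-r/r_0},\qquad r_0\simeq0.1R_\odot .
$$

This description requires $\delta\ll2E'|u|$ at the production point, where $2E'|u|$ is a few times $10^{-7}\,\mathrm{eV}^2$ or more. Within it the following results are exact.

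We discard the states that are decoupled from $v_i$. The squared masses are then distinct, $m_0^2<\dots<m_n^2$, and all $p_k>0$. Let $\mu_1^2,\dots,\mu_n^2$ be the eigenvalues of $M$ projected on the sterile subspace of the multiplet. They interlace the masses: $m_{j-1}^2<\mu_j^2<m_j^2$.

The evolution equation is solvable for two levels [11] and for any number of levels [12]. As recalled in appendix C, the probability of leaving the sun in the state $k$ is

$$
w_k(\gamma)=\frac{\prod_j\left(e^{\gamma(\mu_j^2-m_k^2)}-1\right)}{\prod_{l\ne k}\left(e^{\gamma(m_l^2-m_k^2)}-1\right)},\qquad \gamma=\pm\frac{\pi r_0}{E},\qquad w_k(0)=p_k , \tag{4.1}
$$

where the sign is that of $u$. The probability of arriving at the earth in the state $v_i$ is

$$
\mathcal P=\sum_{k,l}q_{kl}\cos\Theta_{kl},\qquad q_{kl}=\sqrt{p_kp_lw_kw_l}. \tag{4.2}
$$

At $^8$B energies the phases $\Theta_{kl}$ satisfy the condition in Eq. (3.2).

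The property that we need is that *$\ln w_k$ is a concave function of $\gamma$.* To see this, pair each $\mu_j^2$ with the adjacent squared mass that is farther from $m_k^2$. Then $w_k$ is a product of factors $(e^{\gamma x}-1)/(e^{\gamma y}-1)$ with $0<x/y<1$. For each of them

$$
\frac{d^2}{d\gamma^2}\ln\frac{e^{\gamma x}-1}{e^{\gamma y}-1}=\frac1{\gamma^2}\left[\frac{(\gamma y/2)^2}{\sinh^2(\gamma y/2)}-\frac{(\gamma x/2)^2}{\sinh^2(\gamma x/2)}\right]\le0 .
$$

Put $t=E'/E\le1$ and $s=2-t$, and denote quantities at the energy $E'$ by a prime. Since $\gamma=t\gamma'$, concavity gives $w_k\ge p_k^{1-t}(w_k')^t$. In terms of the normalized weights $b_{kl}=w_k'w_l'$, this implies $q_{kl}\ge b_{kl}\,(q_{kl}'/b_{kl})^s$. By Jensen's inequality, for any numbers $c_{kl}\ge0$,

$$
\sum_{k,l}q_{kl}\,c_{kl}^{\,s}\ge\Big(\sum_{k,l}q_{kl}'\,c_{kl}\Big)^{s}. \tag{4.3}
$$

Suppose first that all oscillations are averaged out. The choice $c_{kl}=\delta_{kl}$ then gives

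$$
\mathcal P(E)\ge\mathcal P(E')^{\,2-E'/E}. \tag{4.4}
$$

Thus *the survival probability of a multiplet at high energy is at least the square of its survival probability at low energy*, whatever the number of resonances.

In the general case we take $c_{kl}=|J_0(z_{kl})|$. The annual mean at the energy $E'$ satisfies $\bar{\mathcal P}'\le\sum q'_{kl}c_{kl}$. We also have $\sum q_{kl}\le1$ by the Schwarz inequality, and $1-c^2\le(2/s)(1-c^s)$ for $0\le c\le1$. From Eqs. (3.2) and (4.3) we obtain

$$
\begin{aligned}
1-\mathcal P&=\Big(1-\sum q_{kl}\Big)+\sum q_{kl}(1-\cos\Theta_{kl})\\
&\le\frac{24\Lambda^2}{5s}\Big(1-\sum q_{kl}c_{kl}^{\,s}\Big)
\le\frac{24\Lambda^2}{5s}\Big(1-(\bar{\mathcal P}')^{s}\Big)
\le\frac{24}5\Lambda^2\left(1-\bar{\mathcal P}'\right).
\end{aligned} \tag{4.5}
$$

Now $P_S(E)\le\sum_iW_i(1-a_i\mathcal P_i)+W_H$, while $\bar P_S(E')\ge\sum_iW_i'(1-a_i\bar{\mathcal P}_i')+W_H'/4$. With Eq. (2.5) we conclude that Eq. (3.8) holds with

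$$
C=\tfrac{24}5\,\kappa\Lambda^2, \tag{4.6}
$$

independently of $\delta$.

Two remarks show how much room is left.

(1) Take a doublet with a small mixing angle $\theta$ on the non-resonant side, with $|\gamma'\omega|\gg1\gg|\gamma\omega|$. Then $1-\mathcal P'\to\sin^2\theta$ and $1-\mathcal P\to\sin^22\theta\,\sin^2(\Theta/2)$. In the limit $\theta\to0$, $E'/E\to0$ the ratio reaches 4, or 2 after averaging. Hence the exponent 2 in Eq. (4.4) is optimal, and the number 24/5 in Eq. (4.5) cannot be lowered below 4. If the doublet is that of $\nu_2$, the ratio of sterile probabilities contains the further factor $W_2/W_2'\simeq3$, to be compared with $\kappa\simeq4$.

(2) Some restriction on the spectrum is physically necessary. A state about $10^{-5}\,\mathrm{eV}^2$ above $\nu_2$ is crossed by $^8$B neutrinos but not by $pp$ neutrinos [13]. The Landau–Zener estimate of the conversion exponent at 10 MeV is of order $10^3\theta^2$, whereas $P_S(E')$ is of order $\theta^2$. For such states a coefficient of the size found here is not to be expected.

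# 5 The initial $^8$B flux

The luminosity constraint [10] reads $\sum_f\alpha_f\Phi_f=L_\odot/4\pi L^2$. The sum runs over the neutrino sources, and the positive coefficients $\alpha_f$ are fixed by nuclear physics. Each $\Phi_f$ is at least as large as the corresponding measured active flux $\Phi_f^{\rm act}$. Therefore

$$
\Phi_{pp}\le\Phi^{\max}\equiv\frac1{\alpha_{pp}}\Big(\frac{L_\odot}{4\pi L^2}-\sum_{f\ne pp}\alpha_f\Phi_f^{\rm act}\Big). \tag{5.1}
$$

Let $X'(E')$ be the normalized $pp$ spectrum and $\bar\phi_a(E')$ the annual mean of the active $pp$ flux. Let $\langle\cdot\rangle_{pp}$ be the average with any normalized positive weight, such as the response of a detector. Since $\bar\phi_a=\Phi_{pp}X'(1-\bar P_S)$, we have

$$
\langle\bar P_S\rangle_{pp}\le\varepsilon\equiv1-\frac{\langle\bar\phi_a/X'\rangle_{pp}}{\Phi^{\max}} . \tag{5.2}
$$

Dividing Eq. (3.8) by $C$ and averaging over $E'$, we obtain

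$$
P_S(E)\le\mathcal K(E)\,(\varepsilon+\eta),\qquad \mathcal K(E)\equiv\langle1/C\rangle_{pp}^{-1}. \tag{5.3}
$$

As an example take $E=14$ MeV, $\delta\le10^{-9}\,\mathrm{eV}^2$ and $\kappa=4$. Then Eq. (3.8) gives $\mathcal K<32$ for any weight, and $\mathcal K<23$ for a weight supported below 0.35 MeV. For the least favorable weight $\mathcal K$ grows as $E^{-2}$ at lower energies, so the upper part of the $^8$B spectrum is the most useful.

## 5.1 Neutral Current

Let $X(E)$ be the normalized $^8$B spectrum. Let $N^{\rm NC}$ be the rate of any flavor blind process, on deuterium or by coherent scattering on nuclei, and put $X^{\rm NC}=\int\sigma^{\rm NC}X\,dE$. Then

$$
N^{\rm NC}=\Phi_BX^{\rm NC}\left(1-\langle P_S\rangle_{\rm NC}\right),
$$

where the average is taken with the weight $\sigma^{\rm NC}X$. Define $\Delta=\langle\mathcal K\rangle_{\rm NC}(\varepsilon+\eta)$. Whenever $\Delta<1$, Eq. (5.3) gives

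$$
\frac{N^{\rm NC}}{X^{\rm NC}}\le\Phi_B\le\frac1{1-\Delta}\,\frac{N^{\rm NC}}{X^{\rm NC}} . \tag{5.4}
$$

With the $\nu_e$ spectrum $\phi_{\nu_e}(E)$ measured through the CC process, we also have

$$
(1-\Delta)\,\frac{X^{\rm NC}\phi_{\nu_e}(E)}{N^{\rm NC}X(E)}\le P_{\nu_e\to\nu_e}(E)\le\frac{X^{\rm NC}\phi_{\nu_e}(E)}{N^{\rm NC}X(E)} . \tag{5.5}
$$

The left inequality in Eq. (5.4) and the right one in Eq. (5.5) are those of ref. [1]. The other two are new. For $\Delta\to0$ the intervals close on Eqs. (2.2) and (2.4) of ref. [1], which were derived there by assuming that no sterile neutrinos exist. Thus *a complete set of measurements can be carried out, to a relative accuracy $\Delta$, without knowing how many sterile neutrinos there are.*

## 5.2 Elastic Scattering

A CC measurement of the $pp$ neutrinos is not required. By the Schwarz inequality in each block,

$$
P_{\nu_e\to\nu_e}(E')\le P^0(E')\equiv\sum_bW_b'\,\|\Pi_b\nu_e\|^2 .
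$$

The quantity $P^0\simeq0.55$ is fixed by the mixing measured at reactors, up to a matter correction of a few percent. Define

$$
N^0=\Phi^{\max}\!\int\!\left[\sigma_{\nu_\mu e}+(\sigma_{\nu_ee}-\sigma_{\nu_\mu e})P^0\right]X'\,dE',\qquad
X'_\mu=\int\sigma_{\nu_\mu e}X'\,dE' .
$$

The annual mean of the rate of elastic scattering of $pp$ neutrinos on electrons then obeys

$$
N^{\rm ES}\le N^0-\Phi^{\max}X'_\mu\,\langle\bar P_S\rangle_{pp},
$$

where the weight is $\sigma_{\nu_\mu e}X'$. Therefore Eqs. (5.3)–(5.5) remain valid with

$$
\varepsilon=\frac{N^0-N^{\rm ES}}{\Phi^{\max}X'_\mu}\simeq2.4\left(1-\frac{N^{\rm ES}}{N^0}\right). \tag{5.6}
$$

In the last step we used $\sigma_{\nu_ee}/\sigma_{\nu_\mu e}\simeq3.5$.

The luminosity inferred from neutrinos is at present known to about 6% [14], which is not enough to make $\Delta<1$. The projected precision of DARWIN on the $pp$ flux is 0.15% [15]. A limit of that size on the deficit in Eq. (5.6) would give $P_S\lesssim0.12$ at 14 MeV in the example above. This requires the photon luminosity, the cross sections and $P^0$ to be controlled at a similar level.

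# 6 Conclusions

We have shown that the sterile fraction of the $^8$B flux is bounded by a fixed multiple of the sterile fraction of the $pp$ flux. The bound is uniform in the number of sterile states and in their mixing, and it holds for an arbitrary density profile. For an exponential profile it extends to fully resonant transitions, through the exact inequalities (4.4) and (4.5).

Combined with the solar luminosity, the bound turns the one-sided relations of ref. [1] into two-sided ones. It also covers energy independent transitions, which escape the tests based on the $^8$B spectrum.

The result has limits. It does not apply to sterile states lying between about $10^{-7}$ and $2.4\times10^{-3}\,\mathrm{eV}^2$ from the light levels, to light partners that violate Eq. (2.2), or to spin-flavor precession. It becomes numerically useful only when the $pp$ rate is measured to better than one percent.

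# A On the populations of the blocks

Assume $N_e\le105\,N_A\,\mathrm{cm}^{-3}$ and $N_n\le2N_e$. The eigenvalues of $V$ are $V_N$, $0$ and $V_N+V_C$, and they lie in an interval of length $V_C\le8.0\times10^{-12}$ eV. After subtraction of a multiple of the identity, the norm of $2EV$ is therefore at most

$$
\mathcal V=8.0\times10^{-6}\,(E/\mathrm{MeV})\ \mathrm{eV}^2 .
$$

We use the $\sin\Theta$ theorem [16] in the following form. Let $\Pi$ be the spectral projector of $M$ on an interval separated by a gap $G>2\mathcal V$ from the rest of the spectrum. Then the corresponding projector $\tilde\Pi$ of $M+2EV$ satisfies

$$
\|\tilde\Pi-\Pi\|\le\beta\equiv\frac{\mathcal V}{G-\mathcal V}.
$$

For the heavy block the theorem is applied to $1-\Pi_H$.

For all the gaps used below, $2E/G\le2.5$ km, while $r_0\simeq7\times10^4$ km. The non-adiabatic amplitudes across these gaps are of order $2E\beta/Gr_0\sim10^{-6}$ and we neglect them; ref. [6] also assumes adiabaticity. Then $\|\tilde\Pi\psi\|$ is constant along the path. It follows that $\|\Pi\psi(r)\|$ differs from $\|\Pi\nu_e\|$ by at most $2\beta$ inside the sun, and by at most $\beta$ at its surface.

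(1) For $i=1,2$ and $pp$ energies, $G\ge7.3\times10^{-5}\,\mathrm{eV}^2$ and $\beta'<0.05$. For $^8$B neutrinos we use only $W_i\le1$. Hence Eq. (2.5) holds with

$$
\kappa=(U-0.05)^{-2},\qquad U=\min\left(\|\Pi_1\nu_e\|,\|\Pi_2\nu_e\|\right).
$$

Reactor experiments do not resolve the multiplets and give $U\simeq0.55$ [17], so that $\kappa\simeq4$.

(2) For $i=3$ we have $G\ge2.4\times10^{-3}\,\mathrm{eV}^2$, so $\beta<0.053$ and $\beta'<0.002$. With $\|\Pi_3\nu_e\|\simeq0.148$ we get $W_3/W_3'\le(0.254/0.146)^2<3.1<\kappa$.

(3) For the heavy block, $\sqrt{W_H}\le\sqrt{W_H'}+\beta_H$ with $\beta_H=\beta+\beta'\le1.3\times10^{-4}\,\mathrm{eV}^2/g$. Therefore $W_H\le\kappa W_H'+\kappa\beta_H^2/(\kappa-1)$. This is Eq. (2.5) with $\eta=\beta_H^2/[4(\kappa-1)]$.

# B On the inequalities for the Bessel function

Write $z=|z_{kl}|$ and $\lambda=\sqrt{12/5}\,\Lambda$. Since $1.03/0.0167<40\sqrt{12/5}$, the condition in Eq. (3.2) implies $|\Theta|\le\lambda z$.

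For $z\ge2\pi/3$ we have $|J_0(z)|<0.403$, so $1-J_0^2>5/6$. Both Eq. (3.2) and Eq. (3.3) follow at once.

For $z\le2\pi/3$ consider the function

$$
h(y)=\frac{1-\cos\sqrt y}{y}=\frac12\prod_{m\ge1}\left(1-\frac{y}{4\pi^2m^2}\right)^2 .
$$

On $[0,4\pi^2]$ it is a product of non-negative decreasing linear factors, so it is decreasing and convex.

Let $Y=\cos\tau-\cos\tau'$, with $\tau$ and $\tau'$ independent and uniform. Then $\overline{Y^2}=1$, $\overline{Y^4}=9/4$ and $J_0^2(z)=\overline{\cos zY}$. Jensen's inequality with the weight $Y^2$ gives

$$
1-J_0^2(z)=z^2\,\overline{Y^2h(z^2Y^2)}\ge z^2h(9z^2/4)\ge\frac{2z^2}{\pi^2}. \tag{B.1}
$$

If $|\Theta|\le3z/2$, then

$$
1-\cos\Theta\le1-\cos(3z/2)=\tfrac94z^2h(9z^2/4),
$$

and $9/4<\lambda^2$. If $|\Theta|>3z/2$, then $h(\Theta^2)\le h(9z^2/4)$, because $h(y)<h(\pi^2)$ also for $y>4\pi^2$. Hence $1-\cos\Theta\le\lambda^2z^2h(9z^2/4)$. In both cases Eq. (3.2) follows from Eq. (B.1).

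Finally, Eq. (B.1) gives

$$
\omega_{kl}^2\le\frac{\pi^2}{2}\left(\frac{2E'}{\Delta L}\right)^2\left(1-J_0^2\right).
$$

Since $2E'/\Delta L<6.7\times10^{-11}\,\mathrm{eV}^2$ and $\delta\ge1.4\times10^{-10}\,\mathrm{eV}^2$, Eq. (3.3) follows.

# C On the solution for an exponential profile

The solution is that of refs. [12]. We derive the form needed in section 4 and claim no novelty for Eq. (4.1).

Let $\rho$ be the distance in units of $r_0$, measured from the point where $|u|r_0=1$, and let $\varsigma$ be the sign of $u$. Put $x_k=m_k^2r_0/2E$ and $y_j=\mu_j^2r_0/2E$. By Cramer's rule,

$$
\mathcal G(\zeta)\equiv\sum_k\frac{p_k}{\zeta-x_k}=\frac{\prod_j(\zeta-y_j)}{\prod_l(\zeta-x_l)},\qquad
p_k=\frac{\prod_j(x_k-y_j)}{\prod_{l\ne k}(x_k-x_l)} . \tag{C.1}
$$

Let $\psi^{(k)}$ be the solution that tends to $e^{-ix_k\rho}|k\rangle$ for $\rho\to\infty$. Insert the expansion $\psi^{(k)}=\sum_{m\ge0}\psi_m\,e^{-(ix_k+m)\rho}$ in the evolution equation. This gives

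$$
\langle v_i|\psi_m\rangle=\varsigma\,\mathcal G(x_k-im)\,\langle v_i|\psi_{m-1}\rangle ,
$$

and hence

$$
\langle v_i|\psi^{(k)}\rangle=\sqrt{p_k}\,e^{-ix_k\rho}\;{}_nF_n(\mathsf a;\mathsf b;Z).
$$

Here $\mathsf a_j=1+i(x_k-y_j)$, $\mathsf b_l=1+i(x_k-x_l)$ for $l\ne k$, and $Z=i\varsigma e^{-\rho}$.

For large imaginary $Z$ we have [18]

$$
{}_nF_n=\frac{\prod_l\Gamma(\mathsf b_l)}{\prod_j\Gamma(\mathsf a_j)}\,e^Z\,Z^{\sum\mathsf a-\sum\mathsf b}+O(1/|Z|).
$$

At the production point, up to a phase common to all $k$, it follows that

$$
\langle v_i|\psi^{(k)}\rangle=\sqrt{p_k}\;\frac{\prod_l\Gamma(\mathsf b_l)}{\prod_j\Gamma(\mathsf a_j)}\,
\exp\Big[-\frac{\varsigma\pi}{2}\Big(\sum_{l\ne k}x_l-\sum_jy_j\Big)\Big]. \tag{C.2}
$$

The solutions $\psi^{(k)}$ are orthonormal, so $w_k$ is the squared modulus of Eq. (C.2). Using $|\Gamma(1+ix)|^2=\pi x/\sinh\pi x$ and Eq. (C.1), we obtain Eq. (4.1).

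The phases in Eq. (4.2) are $\Theta_{kl}=(x_k-x_l)\rho+\chi(x_k)-\chi(x_l)$, with $\rho$ evaluated at the earth and

$$
\chi(x)=\sum_l\arg\Gamma\big(1+i(x-x_l)\big)-\sum_j\arg\Gamma\big(1+i(x-y_j)\big).
$$

The derivative of $\arg\Gamma(1+ix)$ is $f(x)-\gamma_E$, where $\gamma_E$ is Euler's constant and

$$
f(x)=\sum_{m\ge1}\frac{x^2}{m(m^2+x^2)}\le1+\tfrac12\ln(1+x^2).
$$

The function $f$ is even and increases with $|x|$. Because of the interlacing, the sum of the $n$ differences $f(x-x_j)-f(x-y_j)$ is bounded by the total variation of $f$ across the multiplet. For $x_0\le x\le x_n$ we therefore have

$$
|d\chi/dx|\le\gamma_E+3f(x_n-x_0).
$$

At $^8$B energies above 2 MeV, $x_n-x_0\le\delta r_0/2E<100$, so $|d\chi/dx|<18$. Since $L+\Delta L+18r_0<1.03\,L$, the phases satisfy the condition in Eq. (3.2).
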